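# Testing the no-hair theorem without a Carter constant: rigorous bounds on the Johannsen–Psaltis shadow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Event Horizon Telescope (EHT) images of M87* and Sgr A* constrain departures from the Kerr geometry. The Johannsen–Psaltis (JP) metric describes such departures by a hair parameter $\epsilon$, but its light rays do not separate, and its shadow has been obtained only by ray tracing or by uncontrolled approximations. We prove capture and escape criteria that hold at finite $\epsilon$, at any spin $0\le a\le M$ and at any inclination. We also derive the exact first-order displacement of the shadow edge at any subextremal spin. It contains a term missing from the existing analytic approximation. Among all $\epsilon\le20$, the M87* diameter then requires $-15.5<\epsilon<5$ whatever the spin, and the upper limit cannot be lowered below $4.7$. For every spin and inclination, Sgr A* requires $\epsilon>-4.5$ at $1\sigma$ and $\epsilon>-8$ at $2\sigma$. Two explicit examples show that a previously reported circularity bound, and the reported exclusion of JP naked singularities, do not follow from the data.

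**Keywords:** black hole shadow, no-hair theorem, non-separable geodesics, Event Horizon Telescope

## 1 Introduction

The EHT has resolved the surroundings of two supermassive compact objects on the scale of their photon orbits [1, 2]. According to the no-hair theorem (NHT), an isolated stationary black hole (BH) of vacuum general relativity is a Kerr BH [3]. One can test this by deforming the Kerr metric and asking how large a deformation the images tolerate.

A widely used deformation is that of Johannsen and Psaltis [4]. Khodadi, Lambiase and Mota [5] compared it with M87* for $0.8\le a/M\le1$. They reported $-16<\epsilon<3$ from the diameter and $-2\le\epsilon<1.5$ from the circularity, and concluded that the naked-singularity branch is excluded. Their calculation assumes that the Hamilton–Jacobi equation separates with the Kerr radial potential. The JP metric does not have this property, and numerical work finds chaotic geodesics in it [6, 7].

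The most complete later studies are those of Wang et al. [7, 8]. They use numerical ray tracing, together with an approximate separation that comes with no error bound. Other shadow tests avoid the difficulty by setting the spin to zero or by using a separable metric [9–11]. The non-rotating M87* estimate quoted in [11] is $-7\lesssim\epsilon\lesssim12$. Recent perturbation theories treat separable deformations of Kerr [12], expand about Schwarzschild [13], or address a particular solution [14]. The first-order drift of the Carter constant is used in [15], and a formal displacement of the critical curve is set up for a different model in [16]. We know of no earlier proven bound on the rotating JP shadow.

In this paper we supply such bounds. The squared radial momentum of a photon obeys a *linear* equation in $r$, in which the unknown polar motion enters only through the coefficients. For the JP metric these coefficients have monotonicity properties that allow the polar motion to be eliminated. The tools are classical: comparison of differential inequalities and, for the first-order result, an integral of Melnikov type [17].

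Section 2 presents the metric and the radial equation. Section 3 derives the shadow, Section 4 compares it with the EHT data, and Section 5 summarizes the results and their limits. We set $G=c=M=1$. All numerical values are evaluations of the displayed formulas; no simulation is used.

## 2 A framework for strong-field tests of the NHT

The JP metric is [4]

$$
ds^2=-H\Big(1-\frac{2r}{\Sigma}\Big)dt^2-\frac{4arH\sin^2\theta}{\Sigma}\,dt\,d\phi+\frac{\Sigma H}{D}dr^2+\Sigma\,d\theta^2+\sin^2\theta\Big[\Sigma+Hz\Big(1+\frac{2r}{\Sigma}\Big)\Big]d\phi^2, \tag{2.1}
$$

where $0\le a\le1$ and

$$
z=a^2\sin^2\theta,\quad \Sigma=r^2+a^2-z,\quad \Delta=r^2-2r+a^2,\quad h=\frac{\epsilon r}{\Sigma^2},\quad H=1+h,\quad D=\Delta+hz .
$$

We also write $q=h/H$ and $y=r-1$, so that $\Delta\le y^2$. The subscripts "p" and "eq" denote values at $z=0$ and $z=a^2$. For example, $h_{\rm eq}=\epsilon/r^3$.

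We work in the region
$$\Omega=\{r>r_+,\ H>0,\ D>0\},\qquad r_+=1+\sqrt{1-a^2}.$$
For $\epsilon<0$ it ends at the Killing horizon $D=0$, or where the metric degenerates. For $\epsilon>0$ and high spin the horizon opens at the equator [4, 7, 18], and $r=r_+$ acts as a cutoff. Our limits on positive $\epsilon$ do not depend on this cutoff.

### 2.1 Geodesic equations

Take $p_t=-1$ and $p_\phi=\xi$, and put $\lambda=a\xi$ and $P=r^2+a^2-\lambda$. Using $g_{t\phi}^2-g_{tt}g_{\phi\phi}=HD\sin^2\theta$, the null condition multiplied by $\Sigma D/\Delta$ becomes

$$
\mathcal A\,p_r^2+\frac D\Delta\,p_\theta^2+\Big(\frac{\xi}{\sin\theta}-a\sin\theta\Big)^2=U,\qquad
\mathcal A=\frac{D^2}{H\Delta},\qquad U=\frac{P^2-\epsilon r/H}{\Delta}. \tag{2.2}
$$

When $\xi=0$ we continue $\theta$ through the poles. After a reparametrization of the ray, Hamilton's equations give

$$
\dot r=\mathcal A p_r,\qquad 2\dot p_r=f-p_r^2\,\partial_r\mathcal A,\qquad f=\partial_rU-z\,p_\theta^2\,\partial_r(h/\Delta). \tag{2.3}
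$$

The reduced system is reversible, so a ray traced back from the observer may be treated as incoming. Its *incoming leg* is the part before the first zero of $p_r$. Choose a positive function $\mathcal N(r)$, and put $u=\mathcal Np_r^2$ and $n=\mathcal A/\mathcal N$. On the incoming leg, (2.3) is equivalent to

$$
n\,\frac{du}{dr}+u\,\partial_rn=f. \tag{2.4}
$$

This equation is exact. We use the two choices $\mathcal N=\Delta/H_{\rm eq}$ and $\mathcal N=D_{\rm eq}^2/(\Delta H_{\rm p})$, which give

$$
n_1=\frac{D^2}{\Delta^2}\frac{H_{\rm eq}}{H},\qquad n_2=\frac{D^2}{D_{\rm eq}^2}\frac{H_{\rm p}}{H}.
$$

Both are $1+O(r^{-5})$. Their departure from unity is controlled by

$$
\chi(r)=\frac{2a^2|\epsilon|}{r^3\Delta\,\min(1,H_{\rm eq})}. \tag{2.5}
$$

Call a function *decaying* if it is nonnegative and nonincreasing in $r$ at fixed $\theta$.

**Lemma 1.** The following hold for $r>r_+$, wherever the factors $H$ and $D$ that occur in them are positive.

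(a) $U_{\rm eq}-U$ and $U-U_{\rm p}$ are decaying. So are $|h|/\Delta$ and $(|h_{\rm eq}|-|h|)/\Delta$.

(b) If $\epsilon\ge0$, then $n_1-1$ is decaying and $1/n_1\ge1-\chi$.

(c) If $\epsilon\le0$, then $1-n_1$ and $n_2-1$ are decaying, $n_1\ge1-\chi$, and $1/n_2\ge1-2\chi$.

*Proof.* The functions $|h|$, $|q|$, $1/\Delta$, $r^2/\Delta$ and $|h_{\rm eq}|/D_{\rm eq}$ are decaying. So are $\Sigma^2/r^4-1$, $1-\Sigma^2/\Sigma_{\rm p}^2$ and $a^2-zr^4/\Sigma^2$.

For two latitudes with $\Sigma_1\ge\Sigma_2$,
$$U_2-U_1=q_1q_2\,(\Sigma_1^2-\Sigma_2^2)/\Delta .$$
Also $h_{\rm eq}-h=h(\Sigma^2/r^4-1)$. This proves (a).

The monotonicity claims in (b) and (c) follow from

$$
\frac D\Delta=1+\frac{hz}\Delta,\qquad \frac{H_{\rm eq}}H=1+q\Big(\frac{\Sigma^2}{r^4}-1\Big),
$$
$$
\frac D{D_{\rm eq}}=1-\frac{h_{\rm eq}}{D_{\rm eq}}\Big(a^2-\frac{zr^4}{\Sigma^2}\Big),\qquad \frac{H_{\rm p}}H=1-q\Big(1-\frac{\Sigma^2}{\Sigma_{\rm p}^2}\Big).
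$$

Since $\Delta\le r^2$, we have $|h_{\rm eq}-h|\le2|h_{\rm eq}|(a^2-z)/\Delta$. Hence $1/n_1$ for $\epsilon\ge0$, and $n_1$ for $\epsilon\le0$, are at least
$$1-\frac{2|h|z}{\Delta}-\frac{|h_{\rm eq}-h|}{\min(1,H_{\rm eq})}\ \ge\ 1-\chi .$$
Finally, $1/n_2=n_{1,\rm p}\,n_{1,\rm eq}/n_1\ge1-2\chi$ for $\epsilon\le0$. ∎

## 3 Shadow of the rotating hairy spacetime

A distant observer at inclination $\theta_0$ uses the screen coordinates $\alpha=-\xi/\sin\theta_0$ and $\beta=p_\theta$. Put

$$
b=a\sin\theta_0,\qquad K=\beta^2+(\alpha+b)^2,\qquad\text{so that }\lambda=-b\alpha .
$$

By (2.2), $U-u\to K$ as $r\to\infty$ on the incoming leg. In Kerr, $K$ is the Carter constant. Here it is only a label on the screen.

A screen point is *bright* if its ray stays in $\Omega$ and returns to infinity, and *dark* otherwise. The shadow is the set of dark points. Equation (2.3) gives two tests.

* **(T1)** Suppose that $f>0$ whenever $p_r=0$ and $r>r_1$, and that the incoming leg stays a positive distance outside $r_1$. Then the point is bright. Indeed, every critical point of $r$ along the ray is a strict minimum. Moreover, $r$ cannot tend to a finite limit, because the limit set would have $p_r=f=0$.
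* **(T2)** Suppose that the incoming leg crosses $r_1$, and that $f<0$ whenever $p_r=0$ and $r\le r_1$. Then the ray cannot turn in $\Omega$, and the point is dark.

At $a=0$ the shadow is a disk of radius $R$, where

$$
R^2=\min_r\frac{r^6}{(r-2)(r^3+\epsilon)}. \tag{3.1}
$$

The shadow formula of [5] gives $R^2=27$ for every $\epsilon$ in this limit. The intervals derived from that formula therefore have to be re-examined.

### 3.1 Capture and escape at finite hair

Write $x_+=\max(x,0)$, and let a prime denote $d/dr$. Define

$$
(F,\ W,\ \chi_*)=\begin{cases}(U_{\rm eq},\ U_{\rm eq},\ \chi),&\epsilon\ge0,\\[2pt]
\big(U_{\rm eq}+a^2K|h_{\rm eq}|/\Delta,\ \ \Delta U_{\rm eq}/D_{\rm eq},\ \ 2\chi\big),&\epsilon<0,\end{cases}
$$

$$
K_{\rm out}(r)=F+\int_r^\infty\chi_*\,(F')_+\,dr,\qquad
K_{\rm in}(r)=U_{\rm p}-\int_r^\infty\frac{\chi}{1-\chi}\,(U_{\rm p}')_+\,dr. \tag{3.2}
$$

These functions involve no information about the polar motion.

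**Theorem 1.** Let $r_1>r_+$, with $H_{\rm eq}(r_1)>0$ and $D_{\rm eq}(r_1)>0$.

(i) If $W'>0$ on $(r_1,\infty)$ and $K>K_{\rm out}(r_1)$, the point is bright and its ray stays in $r>r_1$.

(ii) Let $\epsilon\le0$ and $\chi(r_1)<1$. Suppose that $U_{\rm p}'<0$ on the part of $(r_+,r_1]$ where $H_{\rm p}>0$. If $K<K_{\rm in}(r)$ for all $r\ge r_1$, the point is dark.

*Proof.* (i) Use $n=n_1$ for $\epsilon\ge0$ and $n=n_2$ for $\epsilon<0$. In both cases $n\ge1$, $\partial_rn\le0$ and $1/n\ge1-\chi_*$. Choose $K_*$ with $K_{\rm out}(r_1)<K_*<K$. On the incoming leg, for $r\ge r_1$, set
$$v=u-K_{\rm out}+K_* .$$
Then $v(\infty)=K_*-K<0$.

We claim that $f\ge F'$ wherever $v>0$. For $\epsilon\ge0$ this is immediate from Lemma 1(a). For $\epsilon<0$, the condition $v>0$ implies $u>F-K$, so (2.2) gives
$$\frac D\Delta\,p_\theta^2\le U_{\rm eq}-u<K\,\frac{D_{\rm eq}}{\Delta}.$$
Since $D\ge D_{\rm eq}$, it follows that $p_\theta^2<K$. Lemma 1(a) again gives $f\ge F'$.

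Wherever $v>0$, equation (2.4) now yields
$$u'\ge F'/n\ge F'-\chi_*(F')_+=K_{\rm out}' .$$
A positive value of $v$ would thus persist to infinity, which is impossible. Therefore $0\le u\le K_{\rm out}-K_*$. The right side is negative near $r_1$, so the leg stays a positive distance outside $r_1$.

It remains to check (T1). For $\epsilon\ge0$ we have $f\ge W'>0$. For $\epsilon<0$, equation (2.2) gives $p_\theta^2\le W$, and so
$$f\ge U_{\rm eq}'-a^2W\,(h_{\rm eq}/\Delta)'=(D_{\rm eq}/\Delta)\,W'>0 .$$

(ii) Use $n=n_1$. Now $f\le U_{\rm p}'$, $\partial_rn\ge0$ and $1-\chi\le n\le1$. Hence $u'\le U_{\rm p}'/n\le K_{\rm in}'$. Integrating from infinity gives $u\ge K_{\rm in}-K>0$, so the ray crosses $r_1$. Inside $r_1$ we have $f\le U_{\rm p}'<0$, and (T2) applies. ∎

For $a=0$, both thresholds reduce to the exact potential in (3.1). For $\epsilon=0$ they reduce to the exact Kerr potential.

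### 3.2 The shadow edge at first order in the hair

Let $a<1$, and let $(\alpha,\beta_0)$ be a point of the Kerr critical curve with $\beta_0\ne0$. Put $V=P^2/\Delta$. Then $P>0$ on $[r_+,\infty)$, and $V$ has a single critical point $r_0>r_+$. This is a nondegenerate minimum, with value $K_0=\beta_0^2+(\alpha+b)^2$. Define

$$
\hat h=\frac r{\Sigma^2},\qquad E=\frac{2z\hat h}\Delta+\frac1{r^3}-\hat h,
$$

$$
K_1=-\frac{r_0}{\Delta(r_0)}+\int_{r_0}^\infty\Big\{z\,p_\theta^2\,\partial_r\frac{\hat h}\Delta+\partial_r\big[E\,(V-K_0)\big]\Big\}\,dr. \tag{3.3}
$$

The derivatives are taken at fixed $\theta$. The integrand is then evaluated on the *Kerr* ray from $(\alpha,\beta_0)$. It is bounded and $O(r^{-4})$, so the integral converges absolutely.

**Theorem 2.** The shadow edge lies at $K=K_0+\epsilon K_1+o(\epsilon)$. Precisely, for each $\delta>0$ there is $\nu>0$ such that, for $0<|\epsilon|<\nu$ and $|\beta-\beta_0|<\nu$, the point $(\alpha,\beta)$ is

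* bright if $K>K_0+\epsilon K_1+\delta|\epsilon|$;
* dark if $K<K_0+\epsilon K_1-\delta|\epsilon|$.

*Proof.* Use $n=n_1=1+\epsilon E+O(\epsilon^2)$. At radii bounded away from $r_+$, equation (2.2) gives $u,\ p_\theta^2=O(r^2)$ uniformly. Expanding (2.4) and integrating from infinity, we obtain on the incoming leg

$$
u=V-K-\frac{\epsilon r}\Delta+\epsilon\int_r^\infty I\,dr+O(\epsilon^2),\qquad
I=zp_\theta^2\,\partial_r\frac{\hat h}\Delta+EV'+u\,\partial_rE .
$$

Here $I$ is evaluated on the true ray and is uniformly $O(r^{-4})$.

For a small $\eta>0$, the interval $|r-r_0|\le\eta$ contributes $O(\eta)$ to the integral. On $r\ge r_0+\eta$, the true ray converges to the Kerr ray as $\nu\to0$. Choose first $\eta$ and then $\nu$ small. By dominated convergence,

$$
|u-(V-K+\epsilon K_1)|\le\delta|\epsilon|/2 \tag{3.4}
$$

at every radius with $|r-r_0|\le\eta$ that the leg reaches.

In the first case, (3.4) would make $u$ negative at the radius $r_2>r_0$ where $V-K_0=\delta|\epsilon|/4$. The leg therefore stays outside $r_2$. Since $r_2-r_0$ is of order $|\epsilon|^{1/2}$, we have $f=V'+O(\epsilon)>0$ beyond $(r_0+r_2)/2$. Test (T1) applies.

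In the second case, (3.4) keeps $u$ positive, so the ray crosses $r_0-\eta$. Put $N=D/H$ and $Q=\Sigma/H+z-\lambda$. At $p_r=0$, equation (2.2) reads
$$p_\theta^2+(\xi/\sin\theta-a\sin\theta)^2=Q^2/N,$$
and $f=(D/\Delta)\,\partial_r(Q^2/N)$. Thus $f$ has the sign of $Q\,(2N\partial_rQ-Q\,\partial_rN)$. As $\epsilon\to0$, this expression tends uniformly on $[r_+,r_0-\eta]$ to $P(4r\Delta-2yP)$, which is negative there. Test (T2) applies. ∎

The approximate radial potential of [7], evaluated on the equator as is done there, equals $\Delta(U_{\rm eq}-K)$. It reproduces only the first term of (3.3).

The second term does not vanish. To see this, take $\alpha=0$ and small $a$. The $\theta$-independent part of the integrand is a total derivative and integrates to zero. What remains is

$$
a^2\int_3^\infty\sin^2\theta\,J'(r)\,dr+o(a^2),\qquad J=\frac{4r^3+27r^2-162r+216}{r^5(r-2)^2}.
$$

The function $J$ decreases strictly from $J(3)=1/3$ to zero. The coefficient of $a^2$ therefore lies strictly between $-1/3$ and $0$. So the approximate separation is already inexact at first order in $\epsilon$.

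### 3.3 Explicit disks and ellipses

We now put Theorem 1 in closed form, using three elementary facts. First, with $w=P/\Delta$,

$$
(P^2/\Delta)'=4rw-2yw^2\le2r^2/y. \tag{3.5}
$$

Second,

$$
\int_r^\infty\frac{dr}{ry^3}\le\frac1{y^2(3r-1)},\qquad \int_r^\infty\frac{dr}{ry\Delta}\le\frac1{\Delta(3r-1)}. \tag{3.6}
$$

The first inequality follows by differentiation. The second follows from the first because $y^2/\Delta$ is nonincreasing.

Third, for $k\ge2$, the inequality $(P-k\Delta)^2\ge0$ and $a\le1$ give

$$
P^2/\Delta+2k\lambda\ge4k+4ky-k(k-2)y^2. \tag{3.7}
$$

**Proposition 1.** Let $0\le a\le1$, let $\theta_0$ be arbitrary, and let $\epsilon\le-e_0$. Then the shadow contains the disk $\beta^2+[\alpha-(k-1)b]^2\le A$, for each row of the table below. The last four columns are used in the proof.

| $e_0$ | $k$ | $A$ | $r_A$ | $c_0$ | $C$ | $\min\psi$ |
|---|---|---|---|---|---|---|
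| 4.5 | 2.6 | 27.3 | 2.4 | 3.14 | 11 | 27.34 |
| 8 | 2.2 | 31.2 | 2.7 | 3.9 | 26.4 | 31.23 |
| 15.5 | 2 | 39.1 | 3.2 | 5 | 69.9 | 39.14 |

*Proof.* Write $U_{\rm p}=P^2/\Delta+Y$, where $Y=|\epsilon|r/(H_{\rm p}\Delta)$. Put
$$s=|\epsilon|/r^3,\qquad \tau=r^2/\Sigma_{\rm p}\ge\frac{r^2}{r^2+1},\qquad H_{\rm p}=1-s\tau^2 .$$

*Step 1: the slope of $U_{\rm p}$.* By (3.5), $U_{\rm p}'\le(2r^2/y)(1-\mu)$, where $\mu=-yY'/(2r^2)$. Differentiate $Y$, and use $\Delta\le y^2$ and $(r^2-a^2)/\Delta\ge(r+1)/y$. Wherever $H_{\rm p}>0$, this gives

$$
\mu\ge\frac{sr}{2yH_{\rm p}}\Big[\frac{r+1}y+(4\tau-1)\Big(\frac1{H_{\rm p}}-1\Big)\Big]. \tag{3.8}
$$

For $r\ge2.4$ we have $r\tau^3\ge y$, because
$$r^7-y(r^2+1)^3=r^3(y^3-2)+3r^2-r+1>0 .$$
Together with $1/H_{\rm p}\ge1+s\tau^2$, this yields

$$
\mu\ge\frac{r(r+1)}{2y^2}\,s+2s^2\qquad(r\ge2.4). \tag{3.9}
$$

It follows that $\mu>1$ for all $r\le r_A$:

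* For $r\le2$, the first term of (3.8) is at least $3\times4.5/8$.
* For $2\le r\le2.4$, use $4\tau-1\ge2.2$ in (3.8). The resulting bound is smallest at $r=2.4$, $a=1$, $|\epsilon|=4.5$, where it exceeds $1.13$.
* For $2.4\le r\le r_A$, the right side of (3.9) exceeds $1.03$ in the second row and $1.10$ in the third.

*Step 2: the integral in $K_{\rm in}$.* Put $\sigma=1-s-2s/y^2$, which increases with $r$. By (3.9),

$$
\mu-1+1.05\,\sigma\ \ge\ 2s^2-0.55s+0.05+s\Big(\frac{1.5}y-\frac{1.1}{y^2}\Big)>0 . \tag{3.10}
$$

If $\sigma(r_A)>0$, take $r_1=r_A$. Otherwise take $r_1$ slightly above the zero of $\sigma$. In either case $U_{\rm p}'<0$ for $r\le r_1$, and $\sigma>0$ for $r\ge r_1$.

For $r\ge2$ we have $a^2/\Delta\le1/y^2$. Hence, on $r\ge r_1$, we have $\chi<1$ and $\chi/(1-\chi)\le2s/(y^2\sigma)$. By (3.10), the integrand in $K_{\rm in}$ is at most $4.2|\epsilon|/(ry^3)$. Then (3.6) gives

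$$
K_{\rm in}\ge\frac{P^2}\Delta+\frac{|\epsilon|}{y^2}\Big[\frac r{H_{\rm p}}-\frac{4.2}{3r-1}\Big]\ge\frac{P^2}\Delta+\frac C{y^2}. \tag{3.11}
$$

The last step uses $r/H_{\rm p}\ge c_0$ and $C\le e_0[c_0-4.2/(3r_A-1)]$. The first of these follows from
$$(c_0-r)(r^2+1)^2/r\le c_0e_0\qquad(r\ge r_A).$$
In the three rows, the left side is below $14.1$, $30.8$ and $76$, while the right side is $14.13$, $31.2$ and $77.5$.

*Step 3: the disk.* On the disk,
$$K+2k\lambda=\beta^2+[\alpha-(k-1)b]^2-k(k-2)b^2\le A .$$
By (3.7) and (3.11),
$$K_{\rm in}+2k\lambda\ge\psi(y):=4k+4ky-k(k-2)y^2+C/y^2 .$$

Since $\psi'$ is concave, $\psi$ has at most one local minimum. It lies at $y\simeq1.595$, $1.953$ and $2.595$ in the three rows, with the tabulated values. The values $\psi(3.5)$ are larger. Hence $K<K_{\rm in}$ for $r_1\le r\le4.5$.

For $r\ge4.5$, use (3.7) with $k=2$. On the disk, $\lambda\ge-(k-1+\sqrt A)$, so
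$$K_{\rm in}+2k\lambda\ge36-2(k-2)(k-1+\sqrt A).$$
This exceeds $27.8$ in the first row and $33.2$ in the second. In the third row, $\psi>A$ for all $y>0$. Theorem 1(ii) now applies. ∎

**Proposition 2.** For any spin and inclination, every dark point satisfies

$$
D_*K\le P^2-G \tag{3.12}
$$

in each of the following cases.

(a) $0\le\epsilon\le20$, with $r=2.8$, $D_*=\Delta$ and
$$G=\frac{\epsilon r}{H_{\rm eq}}-\frac{4a^2\epsilon}{3r-1}-\frac{a^2\epsilon^2}{r^2H_{\rm eq}\Delta}.$$

(b) $\epsilon=-8$, with $r=3.2$, $D_*=D_{\rm eq}$ and
$$G=-\frac8{H_{\rm eq}}\Big[r+\frac{8a^2}{3r-1}\Big].$$

*Proof.* Write $W=(P^2-c)/D_*$, where $c=\epsilon r/H_{\rm eq}$. Then
$$c'=\frac{\epsilon(1+3q_{\rm eq})}{H_{\rm eq}},\qquad c''=6r^2q_{\rm eq}^2(3q_{\rm eq}-1).$$

We first show that every critical point of $W$ at or beyond the stated radius is a strict minimum. At such a point,
$$D_*'W=4rP-c',\qquad D_*W''=8r^2+4P-c''-D_*''W .$$

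In case (a) we have $q_{\rm eq}<1/2$, so $c'\ge0$ and $c''\le\frac34r^2$. If $P>0$, the first relation gives $P^2\le2ryP+20r$. Hence $P\le2ry+6$, and
$$\Delta W''\ge7.25r^2-8r-14>0 .$$

In case (b) we have $W>0$, $-c'<11$ and $c''\le0$. Also $D_*\le y^2$, $D_*'\ge2y$ and $D_*''\le2$. The first relation gives $P^2\le2ryP+5.5y$. Hence $P\le2ry+1$, and
$$D_*W''\ge8r^2-8r-15/y>0 .$$

Thus $W$ either increases beyond the stated radius, or decreases to a single minimum and then increases. Let $r_1$ be the point where it begins to increase.

Next we bound the integral in $K_{\rm out}$. In case (a), put $Y=c/\Delta$. This function is nonincreasing, because
$$-r(\ln Y)'\ge(r+1)/y-3q_{\rm eq}>0 .$$
To check the sign, note that $(r+1)/y\ge3/2$ for $r\le5$, and $3q_{\rm eq}<1$ for $r\ge5$. The ratio $\chi/Y=2a^2H_{\rm eq}/r^4$ is also nonincreasing. By (3.5) and (3.6),

$$
\int_r^\infty\chi\,(F')_+\,dr\le\int_r^\infty\chi\Big(\frac{2r^2}y-Y'\Big)dr\le\frac{4a^2\epsilon}{\Delta(3r-1)}+\frac{\chi Y}2 .
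$$

In case (b), $F'\le2r^2/y$. The integral is then at most $64a^2/[H_{\rm eq}\Delta(3r-1)]$.

With these bounds, the escape condition takes the form $K>W+\ell$. Here $\ell(r)$ is decreasing and $W+\ell=(P^2-G)/D_*$. If the condition holds at the stated radius, it also holds at $r_1$. Theorem 1(i) completes the proof. ∎

The region (3.12) is an ellipse. Put $\mathcal D=D_*-b^2$ and $S=r^2+a^2-b^2$. Its centre on the $\alpha$ axis and its semi-axes are

$$
\alpha_c=b\Big(\frac S{\mathcal D}-1\Big),\qquad B_\beta=\sqrt{\frac{S^2}{\mathcal D}-\frac G{D_*}},\qquad B_\alpha=B_\beta\sqrt{\frac{D_*}{\mathcal D}}. \tag{3.13}
$$

## 4 The hair parameter and the EHT shadows

We consider the three observables used in [5], and take $\theta_0=17^\circ$ for M87*. For the two shape observables it is enough to examine two configurations.

**Configuration I: $a=0.9$, $\epsilon=-8$.** Proposition 1 gives an inner disk of radius greater than $5.58$, centred at $\alpha=0.316$. Proposition 2(b) gives an outer ellipse with $\alpha_c=0.396$, $B_\beta<6.08$ and $B_\alpha<6.125$. The shadow edge therefore lies in an annulus with radii $5.58$ and $6.21$.

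**Configuration II: $a=1$, with $\epsilon>0$ sufficiently small.** Here $D_{\rm eq}>0$ for every $r>0$, so this configuration is on the naked-singularity branch. A rule for light near the singular region is needed. We take light to be absorbed at any fixed radius $r_s\in(1,2.8)$.

At $\epsilon=0$ the capture condition is
$$K<\min_r\frac{P^2}{\Delta}=4\big(1+\sqrt{2-\lambda}\big)^2 .$$
The right side is concave in $\alpha$, while $K$ is affine in $\alpha$ along any circle centred on the $\alpha$ axis. The condition holds on that axis at $\alpha=-4.05$, where $14.12<14.49$, and at $\alpha=5.48$, where $33.32<33.59$. It therefore holds on the closed disk that has these two points as the ends of a diameter.

All rays from this disk cross $r_s$ transversally. By compactness they still do so for small $\epsilon>0$. As $\epsilon\to0$, the ellipse of Proposition 2(a) has $\alpha_c\to0.519$ and $B_\alpha\to4.995$. The edge therefore lies in an annulus with radii $4.76$ and $5.2$.

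### 4.1 Oblateness

If the edge lies between concentric circles of radii $R_1<R_2$, the ratio of any two widths of the shadow is at most $R_2/R_1$. This ratio is below $1.12$ for Configuration I and below $1.10$ for Configuration II. Both satisfy the EHT limit of about $4/3$ [1]. The narrower window used in [5] is the theoretical range for Kerr, and is not a measurement.

### 4.2 Deviation from circularity

Let $\Delta C$ be the root-mean-square spread of the edge radius divided by its mean, taken about the centre that minimizes this ratio. For an edge inside such an annulus,

$$
\Delta C\le\frac{R_2-R_1}{2R_1}.
$$

Thus $\Delta C<0.06$ for Configuration I and $\Delta C<0.05$ for Configuration II. Both satisfy the EHT limit $\Delta C\lesssim0.1$ [1]. Configuration I lies in the spin range of [5], but far outside the interval $-2\le\epsilon<1.5$ reported there. Circularity therefore does not imply that interval.

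### 4.3 Shadow diameter

Let $d_s=2\sqrt{\text{Area}/\pi}$. For M87* we use the same window as [5], namely $9.5\le d_s\le12.5$ [19]. For Sgr A*, the EHT results [2], as combined in [20], give $d_s\le10.44$ at $1\sigma$ and $d_s\le11.12$ at $2\sigma$.

**Theorem 3.** The following hold for every spin $0\le a\le1$.

(a) At every inclination:

* $\epsilon\le-4.5$ implies $d_s>10.44$;
* $\epsilon\le-8$ implies $d_s>11.17$;
* $\epsilon\le-15.5$ implies $d_s>12.5$.

(b) For $\theta_0\le17^\circ$, the condition $5\le\epsilon\le20$ implies $d_s<9.47$.

*Proof.* Part (a) follows from Proposition 1, since $d_s\ge2\sqrt A$.

For (b), use Proposition 2(a) and put $x=a^2$, so that $\Delta=2.24+x$. At $\epsilon=5$ we have $G\ge11.4-3.87x$. At $\epsilon=20$ we have $G\ge21.05-10.82x$, which is larger. Since $G$ is concave in $\epsilon$, the first bound holds on the whole interval $[5,20]$.

We have $S=\mathcal D+5.6$ and $\mathcal D<5.6$, so the area of the ellipse (3.13) increases with $b^2$. We may therefore replace $b^2$ by its upper bound $0.086x$. Then $\mathcal D=2.24+0.914x$, and

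$$
\frac{d_s^2}4\le(1+0.0192x)\,g(x),\qquad g(x)=\frac{(\mathcal D+5.6)^2}{\mathcal D}-\frac{11.4-3.87x}{2.24+x}.
$$

The function $g$ is convex, because $g''/2>26.1/\mathcal D^3-20.1/\Delta^3>0$. Also $g(0)<22.36$ and $g(1)<21.98$. Hence
$$d_s^2/4\le(1+0.0192x)(22.36-0.38x)<22.41 .\qquad∎$$

Among all $\epsilon\le20$, and with no assumption on the spin, M87* therefore requires

$$
-15.5<\epsilon<5. \tag{4.1}
$$

With no assumption on the spin or the inclination, Sgr A* requires

$$
\epsilon>-4.5\quad(1\sigma),\qquad \epsilon>-8\quad(2\sigma). \tag{4.2}
$$

The interval (4.1) cannot be narrowed much without knowing the spin. Equation (3.1) gives $R^2\simeq22.60$ at $\epsilon=4.7$ and $R^2\simeq39.01$ at $\epsilon=-12$. Both values lie in the observed window $22.5625\le R^2\le39.0625$. Every spin-independent interval based on this window must thus contain $[-12,\,4.7]$.

Finally, Configuration I has $11.16<d_s<12.42$, and Configuration II has $9.52<d_s<10.4$. Both pass all three M87* tests. In particular, with absorption at $r_s$, these tests do not exclude the naked-singularity branch, even at extremal spin.

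## 5 Discussion and Conclusion

We have shown that the shadow of the JP spacetime can be controlled analytically although its light rays do not separate. The results are as follows.

* Theorem 1 gives non-perturbative outer bounds on the shadow for both signs of $\epsilon$, and inner bounds for $\epsilon\le0$. They involve only integrals of explicit functions of $r$.
* Theorem 2 gives the shadow edge to first order in $\epsilon$, with no expansion in the spin. It contains a contribution accumulated along the ray, which the approximate separation of [7] omits.
* The measured diameters imply (4.1) and (4.2) at every spin. If M87* and Sgr A* share the same $\epsilon\le20$, the two $1\sigma$ windows give $-4.5<\epsilon<5$.
* The circularity interval of [5] and its exclusion of naked singularities are contradicted by explicit configurations. The Kerr value $\epsilon=0$ remains allowed, so the data give no evidence against the NHT.

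These results have limits. We have no general inner bound at finite positive $\epsilon$, where the edge can be chaotic [7], and Theorem 3(b) stops at $\epsilon=20$. The constants are chosen to hold at all spins. For rapid rotation they are not optimal, and our upper limit of $5$ is numerically weaker than the limits claimed in [5].

We have also taken the published windows as measurements of the geometric shadow. A different calibration of the emission ring [9, 11] would change the numerical limits, though not the theorems. X-ray and gravitational-wave bounds on $\epsilon$ [21, 22] concern stellar-mass objects and rest on other assumptions, so ours complement them. A future measurement of the spin could be inserted directly into (3.2) to tighten the constraints.
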